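\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CP}{\mathbb{C}\mathbb{P}}
\newcommand{\Ahat}{\hat{\mathbf{A}}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\stsys}{\mathrm{stsys}}
\newcommand{\pt}{\{\mathrm{pt}\}}

\title[A short proof of the stable 2--systole bound]{A short proof of the stable 2--systole bound in positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof, with an explicit constant, of Stryker's theorem that scalar curvature at least one bounds the stable 2--systole of a spin product of a 2--essential manifold and an enlargeable manifold. The proof consists of one alternating sum of Dirac indices and one application of Minkowski's convex body theorem.
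\end{abstract}

\maketitle

\section{Introduction}
A closed manifold with large scalar curvature and enough topology in degree two should contain a topologically nontrivial surface of small area. Minimal surface methods establish this for 3--manifolds with $\pi_2 \neq 0$ \cite{BBN} and for $S^2 \times T^n$ up to dimension seven \cite{Zhu}. Much more is known if area is measured stably.

For a closed Riemannian manifold $(X,g)$, the \emph{stable norm} of $\sigma \in H_2(X,\Z)$ and the \emph{stable 2--systole} are
\begin{align*}
\|\sigma\| &:= \inf\{\mathrm{Area}(\Sigma)/j : j \in \Z_{>0},\ \Sigma \text{ an integer cycle in } j\sigma\},\\
\stsys_2(g) &:= \inf\{\|\sigma\| : \sigma \in H_2(X,\Z) \text{ is not torsion}\}.
\end{align*}
Dirac operators have recently given the following bounds for this invariant.
\begin{itemize}
\item Spin manifolds: Stryker \cite{Str} proved a uniform bound for 2--essential manifolds and their products with enlargeable manifolds, using Gromov's K--cowaist inequality and a transference theorem for dual lattices.
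\item $\CP^n$: Cecchini, Hirsch, and Zeidler \cite{CHZ} found the sharp bound and characterized the equality case.
\item Better constants: Kumar \cite{Kum} treated spin 2--essential manifolds by finding a short lift of a residue class on which the index does not vanish, with a modulus chosen for the manifold at hand.
\item Spin$^c$ manifolds: Tsiamis \cite{Tsi} extended Stryker's theorem to the larger class of $(2,c)$--essential manifolds, working with a spin$^c$ version of the cowaist and a lattice estimate for spin$^c$ classes.
\end{itemize}
The purpose of this paper is to prove the main theorem of \cite{Str} by a short direct argument.

\subsection{Main result}
All manifolds are connected. A closed manifold of dimension $2m \geq 2$ is \emph{2--essential} if some product of $m$ classes in its second de Rham cohomology is nonzero. A closed manifold $N$ of dimension $2k$ is \emph{enlargeable} if, given a metric on $N$ and $\eps > 0$, some finite cover of $N$ has an $\eps$--Lipschitz map of nonzero degree to the unit sphere $\mathbb{S}^{2k}$.

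\begin{theorem}\label{thm:main}
Let $X = M \times N$ be spin, where $M^{2m}$ is closed and 2--essential, and $N^{2k}$ is closed and enlargeable or is a point. Put $b = b_2(X)$. Every Riemannian metric $g$ on $X$ with $\scal(g) \geq 1$ satisfies
\[ \stsys_2(g) \leq 8\pi m(m+k)\, b!. \]
\end{theorem}

This is \cite[Theorem 1.1]{Str} with an explicit value for the constant $C_{b,k,m}$. Equality holds for the round $S^2$ of scalar curvature one. If one quotes the transference theorem used in \cite{Str}, then the factor $b!$ improves to $O(b \log b)$, as it is there (see \S\ref{sec:main}).

The theorem also contains two numerical bounds that need separate arguments in \cite{Str}. After scaling, it gives $16\pi$ in place of $36\pi$ for $S^2 \times S^2$ with $\scal \geq 4$, and $3\pi/2$ in place of $5\pi$ for $\CP^3$ with $\scal \geq 48$. The more specialized methods of \cite{Kum} and \cite{CHZ} give $8\pi$ and $\pi$, respectively.

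\subsection{Strategy and discussion}
We keep the starting point of \cite{Str}: a large stable 2--systole yields line bundles $L_1, \hdots, L_m$ of small curvature whose first Chern classes $x_1, \hdots, x_m$ have nonzero product. The difficulty is that scalar curvature controls indices, rather than cup products. In \cite{Str} one forms $L_1 \oplus \cdots \oplus L_m$. This bundle has a nonzero Chern number, but its index can vanish, already on $S^2 \times S^2$. The passage from Chern numbers to indices is carried out inside the K--cowaist inequality \cite[\S5]{Gro96}, whose proof uses Adams operations and an algebraic lemma on formal power series (see \cite{BH, Wan} for detailed accounts). In \cite{Kum} one instead chooses a congruence condition that forces a nonzero index, and meets it using a covering radius estimate.

We use the fact that the cup product is \emph{equal} to an alternating sum of indices. For example, on any closed spin 4--manifold,
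\[ \int x_1x_2 = \ind(L_1 \otimes L_2) - \ind(L_1) - \ind(L_2) + \ind(\C). \]
If $L_1$ and $L_2$ have small curvature, every term on the right is zero. In general the alternating sum produces the class $\prod_j (e^{x_j} - 1)$, whose lowest order term is $x_1 \cdots x_m$. This simplifies the proof in three ways:
\begin{enumerate}
\item no cowaist, Adams operations, or higher Chern classes of direct sums appear;
\item no residue class or particular bundle of nonzero index has to be found, and only the constant term of the $\Ahat$--class plays a role;
\item the factor $N$ contributes one more factor to the same formula, on a cover, so no bundle has to be pushed down to $N$.
\end{enumerate}
To finish, we construct the short homology class as a determinant and estimate it by Minkowski's convex body theorem, so that no transference or covering radius theorem has to be quoted. The other theorems we use are Federer's description of the stable norm, the Lichnerowicz formula, and the index theorem, on which the earlier proofs also rest.

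The individual ingredients are classical. Writing an intersection number as an alternating sum of Euler characteristics is the device of Snapper and Kleiman \cite{Kle}. Pulling back a bundle from the sphere to a cover is due to Gromov and Lawson \cite{GL}. Expanding a cup product in short integral classes is standard in stable systolic geometry \cite{BK}, and is done in \cite{Str}. The lattice inequality that we prove is a case of Mahler's transference principle \cite{Mah}, with the constant of \cite[Chapter VIII]{Cas}, and the use of a cross--polytope in such estimates goes back to Minkowski. Our contribution is the short route through them.

\subsection{Organization}
We fix the norms in \S\ref{sec:norms} and record the Lichnerowicz vanishing argument in \S\ref{sec:spin}. The alternating sum is computed in \S\ref{sec:comass}, and Theorem \ref{thm:main} is deduced in \S\ref{sec:main}. The application of Minkowski's theorem is in \S\ref{sec:lattice}.

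\section{Norms on homology and cohomology}\label{sec:norms}
Let $(X,g)$ be a closed Riemannian manifold.

\subsection{Comass}
For a 2--form $\omega$, let $\|\omega\|_\infty$ be the supremum of $|\omega(v,w)|$ over orthonormal pairs of tangent vectors. For the curvature $R^F$ of a Hermitian bundle with metric connection, define $\|R^F\|_\infty$ in the same way using the operator norm. The \emph{comass} of $x \in H^2_{\mathrm{dR}}(X)$ is
\[ \|x\|^* := \inf\{\|\omega\|_\infty : \omega \in x\}. \]
It is a norm, because a nonzero class has a nonzero period.

\subsection{Lattices and duality}
Let $\Lambda \subset H^2_{\mathrm{dR}}(X)$ be the lattice of integral classes. By the universal coefficient theorem, every nonzero linear functional on $H^2_{\mathrm{dR}}(X)$ that is integer--valued on $\Lambda$ is evaluation on a non--torsion class $\sigma \in H_2(X,\Z)$. By \cite{Fed} (see also \cite[Chapter 4, \S C]{Gro99}), the stable norm is the norm of this functional:
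\begin{equation}\label{eqn:dual}
\|\sigma\| = \sup\{\sigma(x) : x \in H^2_{\mathrm{dR}}(X),\ \|x\|^* \leq 1\}.
\end{equation}

\section{Spinors and line bundles}\label{sec:spin}
Let $Y$ be a closed Riemannian spin manifold of dimension $2n$, and let $E \to Y$ be a Hermitian bundle with metric connection. The Lichnerowicz formula and the Atiyah--Singer index theorem for the twisted Dirac operator $D_E$ state that
\[ D_E^2 = \nabla^*\nabla + \frac{\scal}{4} + \sum_{p<q} e_pe_q \otimes R^E(e_p,e_q), \qquad \ind(D_E^+) = \int_Y \Ahat(Y)\,\ch(E). \]
Here $e_1, \hdots, e_{2n}$ is any orthonormal frame, acting by Clifford multiplication, and $\Ahat(Y)$ is $1$ plus terms of positive degree. See \cite[Chapter II, Theorem 8.17, and Chapter III, Theorem 13.10]{LM}.

We use the usual vanishing argument in the following form. The choice of frame in its proof, which only improves the constant, is the one in \cite{CHZ, Kum}.

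\begin{lemma}\label{lem:vanish}
Suppose $Y$ has $\scal \geq 1$. Let $\omega$ be a closed 2--form representing an integral class, and let $F \to Y$ be a Hermitian bundle with metric connection. If $8\pi n\|\omega\|_\infty + 8n^2\|R^F\|_\infty < 1$, then
\[ \int_Y \Ahat(Y)\, e^{[\omega]}\, \ch(F) = 0. \]
\end{lemma}
\begin{proof}
Take a Hermitian line bundle $L$ with real first Chern class $[\omega]$. Any metric connection on $L$ has curvature $-2\pi i(\omega + d\alpha)$ for a real 1--form $\alpha$, and adding $2\pi i\alpha$ to the connection makes the curvature $-2\pi i\omega$. Then $E = L \otimes F$ has $R^E = -2\pi i\omega + R^F$ and $\ch(E) = e^{[\omega]}\ch(F)$.

At a given point, choose the frame so that $\omega = \sum_{p=1}^n a_p\, e^{2p-1} \wedge e^{2p}$. Since $|a_p| \leq \|\omega\|_\infty$ and each $e_pe_q$ is unitary, the last term in the Lichnerowicz formula has norm at most $2\pi n\|\omega\|_\infty + 2n^2\|R^F\|_\infty < \frac14$. So $D_E$ has no kernel, and its index is zero.
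\end{proof}

\section{Comass lower bound}\label{sec:comass}
From now on $X = M \times N$ and $g$ are as in Theorem \ref{thm:main}, and $n = m+k$. Since $X$ is spin, we may orient $M$ and $N$.

\begin{proposition}\label{prop:comass}
If $x_1, \hdots, x_m \in \Lambda$ satisfy $\int_{M \times \pt} x_1 \cdots x_m \neq 0$, then
\[ \|x_1\|^* + \cdots + \|x_m\|^* \geq \frac{1}{8\pi n}. \]
\end{proposition}
\begin{proof}
Otherwise there are forms $\omega_j \in x_j$ with $8\pi n\sum_j \|\omega_j\|_\infty < 1$. For $I \subset \{1, \hdots, m\}$, put $\omega_I = \sum_{j \in I}\omega_j$ and $x_I = [\omega_I]$. We claim that there are a finite cover $\tilde N \to N$ and a nonzero class $\nu \in H^{2k}_{\mathrm{dR}}(\tilde N)$ such that
\begin{equation}\label{eqn:zero}
\int_Y \Ahat(Y)\, e^{x_I}\, \nu = 0 \quad \text{for every } I.
\end{equation}
Here $Y = M \times \tilde N$ has the metric and spin structure lifted from $X$, and pullbacks to $Y$ are left implicit. Lifting changes neither the bound $\scal \geq 1$ nor $\|\omega_I\|_\infty$.

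If $N$ is a point, take $\nu = 1$ and apply Lemma \ref{lem:vanish} with $F$ the trivial flat line bundle. If not, fix a metric on $N$, and let $C$ be a Lipschitz constant for the projection $X \to N$. Fix also a Hermitian bundle $B \to \mathbb{S}^{2k}$ with metric connection for which $\ch(B) - \mathrm{rank}(B) \in H^{2k}_{\mathrm{dR}}(\mathbb{S}^{2k})$ is nonzero, for instance a half--spinor bundle. Enlargeability gives an $\eps$--Lipschitz map $f : \tilde N \to \mathbb{S}^{2k}$ of nonzero degree, which we may take to be smooth since $\eps$ is arbitrary. The pullback $F$ of $f^*B$ to $Y$ satisfies
\[ \|R^F\|_\infty \leq C^2\eps^2\|R^B\|_\infty, \qquad \ch(F) = \mathrm{rank}(F) + \nu, \qquad 0 \neq \nu \in H^{2k}_{\mathrm{dR}}(\tilde N). \]
For small $\eps$, Lemma \ref{lem:vanish} applies to every $\omega_I$, both with $F$ and with the trivial flat bundle of the same rank. The difference of the two conclusions is \eqref{eqn:zero}.

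Now multiply \eqref{eqn:zero} by $(-1)^{m-|I|}$ and sum over $I$:
\[ 0 = \int_Y \Ahat(Y) \prod_{j=1}^m (e^{x_j} - 1)\, \nu = \int_Y x_1 \cdots x_m\, \nu = \Big(\int_{M \times \pt} x_1 \cdots x_m\Big)\Big(\int_{\tilde N} \nu\Big). \]
The second equality holds because the lowest order term $x_1 \cdots x_m\nu$ of the integrand already has degree $\dim Y$. The third holds because $\nu$ is $\int_{\tilde N}\nu$ times the Poincar\'e dual of $M \times \pt$ in $Y$. Both factors on the right are nonzero, a contradiction.
\end{proof}

\section{Stable 2--systole bound in positive scalar curvature}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $M$ is 2--essential, the multilinear form
\[ (x_1, \hdots, x_m) \mapsto \int_{M \times \pt} x_1 \cdots x_m \]
on $H^2_{\mathrm{dR}}(X)$ is nonzero on some classes pulled back from $M$. In particular $b \geq 1$. Let $r$ be the least number such that $\{x \in \Lambda : \|x\|^* \leq r\}$ spans $H^2_{\mathrm{dR}}(X)$ over $\R$. The form is nonzero on some $m$--tuple from this spanning set, with repetitions allowed, so Proposition \ref{prop:comass} gives
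\begin{equation}\label{eqn:r} mr \geq \frac{1}{8\pi n}. \end{equation}
Proposition \ref{prop:lattice} and \eqref{eqn:dual} give a non--torsion class $\sigma \in H_2(X,\Z)$ with
\[ \|\sigma\| \leq \frac{b!}{r} \leq 8\pi mn\, b!. \qedhere \]
\end{proof}

\begin{remark*}
The best constant that can replace $b!$ in Proposition \ref{prop:lattice} is the number denoted $\Gamma_b$ in \cite{Str}. Thus \eqref{eqn:r} also gives $\stsys_2(g) \leq 8\pi m(m+k)\Gamma_b$, and $\Gamma_b = O(b\log b)$ by \cite{Ban}.
\end{remark*}

\section{Appendix: Lattice fact}\label{sec:lattice}
Minkowski's convex body theorem \cite[Chapter III]{Cas} says that a convex set $K = -K \subset \R^b$ containing no nonzero point of $\Z^b$ has volume at most $2^b$.

\begin{proposition}\label{prop:lattice}
Let $\Lambda$ be a lattice in a normed space $(V, |\cdot|)$ of dimension $b \geq 1$, and let $r$ be the least number such that the lattice vectors of norm at most $r$ span $V$. There is a linear functional $\sigma$ on $V$ of norm at most $b!/r$ with $\sigma(\Lambda) = \Z$.
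\end{proposition}
\begin{proof}
Balls contain finitely many lattice vectors, so $r$ exists and is positive, and the lattice vectors of norm less than $r$ do not span $V$. Hence there are independent $v_1, \hdots, v_{b-1} \in \Lambda$ of norm at most $r$ whose span $W$ contains every lattice vector of norm less than $r$. Scale the functional $\det(v_1, \hdots, v_{b-1}, \cdot\,)$, whose kernel is $W$, to obtain $\sigma$ with $\sigma(\Lambda) = \Z$. Choose $u \in \Lambda$ with $\sigma(u) = 1$, and identify $V$ with $\R^b$ using the basis $v_1, \hdots, v_{b-1}, u$. Then $\Z^b \subset \Lambda$, and $\sigma$ is the last coordinate.

Let $y \in V \setminus W$ have $|y| \leq r$. The symmetric convex set
\[ K = \{t_1v_1 + \cdots + t_{b-1}v_{b-1} + t_by : |t_1| + \cdots + |t_b| < 1\} \]
has volume $2^b|\sigma(y)|/b!$. A point of $K \cap \Z^b$ has norm less than $r$, so it lies in $W$ and has $t_b = 0$. The remaining $t_j$ are then integers of absolute value less than one, so the point is $0$. By Minkowski's theorem, $|\sigma(y)| \leq b!$.
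\end{proof}

\end{document}
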